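# The diameter of the mean-field model of distance with general edge weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the edges of the complete graph independent weights with distribution function $F$. For exponential weights, Bhamidi and van der Hofstad proved that the re-centered weighted diameter converges in distribution. We determine its fluctuations whenever $tF'(t)/F(t)$ has a finite limit $\theta$ as $t\downarrow0$. For $\theta>1$ the limit is Gumbel, and the centering acquires a $\log\log n$ correction. For $0<\theta<1$ the limit is the sum of the two highest points of a Poisson process. For $\theta=1$ there is a one-parameter family of limits, which contains that of Bhamidi and van der Hofstad. We also treat $\theta=0$ and a class of weights with $\theta=\infty$. In particular, we cover the powers $E^s$ of an exponential variable for every real $s\ne0$.

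## 1. Introduction

Let $\mathcal K_n$ be the complete graph on $[n]=\{1,\dots,n\}$. Its edges carry independent positive weights $\omega_e$ with distribution function $F$. Let $C_{ij}$ be the least total weight of a path from $i$ to $j$. We study the diameter
$$D_n=\max_{i,j\in[n]}C_{ij}.$$

For standard exponential weights, Bhamidi and van der Hofstad [6] proved that $nD_n-3\log n$ converges in distribution, and that its mean and variance converge. Their proof rests on the memoryless property. We ask what happens for other $F$.

Throughout, $F(t)>0$ for $t>0$, and $F$ has a density $f$ on some interval $(0,t_0]$. The answer depends on the local exponent
$$\theta(t)=tf(t)/F(t)$$
as $t\downarrow0$. The results come next, and Section 3 compares them with earlier work.

## 2. Results

**Construction of the limiting random variables.** Let $Y_1>Y_2>\cdots$ be the points of a Poisson process on $\mathbb R$ with intensity $e^{-y}dy$. Independently, let $\Lambda$ and $(\Lambda_{ij})_{i<j}$ be independent standard Gumbel variables. For $\kappa\in[0,\infty)$, put
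$$\Xi_\kappa=\max_{i<j}\,(Y_i+Y_j-\kappa\Lambda_{ij}).$$
Thus $\Xi_0=Y_1+Y_2$, and $\Xi_1$ is the limit found in [6].

When $\theta(t)\to\theta\in(0,\infty)$, define $\lambda_n,u_n,a_n,\kappa_n$ by
$$n\,\mathbb E[e^{-\lambda_n\omega}]=1,\qquad nF(u_n)=\log n,\qquad a_n=\frac{\theta\log n}{u_n},\qquad \kappa_n=\frac{a_n}{\lambda_n}.$$

**Theorem 2.1 (Diameter asymptotics).** *Suppose that $\theta(t)\to\theta\in(0,\infty)$. Let $n\to\infty$ along a sequence on which $\kappa_n\to\kappa\in[0,\infty]$.*

*(a) If $\kappa<\infty$, then*
$$a_n\Big(D_n-\frac{\log n}{\lambda_n}-2u_n\Big)\xrightarrow{\,w\,}\Xi_\kappa-2\log\Gamma(1+\kappa).$$

*(b) If $\kappa=\infty$, then $a_n(D_n-c_n)\xrightarrow{\,w\,}\Lambda$ for constants $c_n$ satisfying*
$$\lambda_nc_n=\log n+2\lambda_nu_n-\log\kappa_n+O(1).$$

*If $\mathbb E[\omega^\varepsilon]<\infty$ for some $\varepsilon>0$, then all moments converge in (a) and (b).*

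**Remark.** We show below that $\kappa_n=(\log n)^{1-1/\theta+o(1)}$. Hence $\kappa=0$ for $\theta<1$ and $\kappa=\infty$ for $\theta>1$, along the full sequence. If $f(0+)\in(0,\infty)$, then $\kappa=1$ and the limit is $\Xi_1$.

Every $\kappa\in(0,\infty)$ occurs: if $F(t)=t\exp\big(c\log(1/t)/\log\log(1/t)\big)$ near $0$, with $c\in\mathbb R$, then $\kappa=e^{-c}$. For such weights $\lambda_nD_n/\log n\to1+2/\kappa$ in probability, so the familiar constant $3$ is the case $\kappa=1$.

**Corollary 2.2 (Powers of exponentials).** *Let $\omega=E^s$, with $E$ standard exponential and $s>0$. Put $\lambda(s)=\Gamma(1+1/s)^s$. Then, with convergence of all moments,*
$$\frac{n^sD_n-c_n(s)}{s(\log n)^{s-1}}\xrightarrow{\,w\,}\begin{cases}\Lambda,&s<1,\\ \Xi_1,&s=1,\\ Y_1+Y_2,&s>1.\end{cases}$$
*For $s\ge1$, the centering is $c_n(s)=\lambda(s)^{-1}\log n+2(\log n)^s$. For $s<1$, it is given exactly in Section 4.8, and*
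$$c_n(s)=\lambda(s)^{-1}\big(\log n-(1-s)\log\log n\big)+2(\log n)^s+O(1).$$
*The limiting variance is $\pi^2/6$ for $s<1$ and $2\pi^2/3-3$ for $s>1$. For $s=1$, there is $c>0$ such that*
$$\sup_x\big|\mathbb P(nD_n-3\log n\le x)-\mathbb P(\Xi_1\le x)\big|=O(n^{-c}).$$

The next two theorems deal with the endpoints $\theta=0$ and $\theta=\infty$.

**Theorem 2.3 (Strong disorder).** *Suppose that $\limsup_{t\downarrow0}\theta(t)<1/2$. Let $Q_n(y)=F^{-1}((\log n+y)/n)$, with the argument truncated to $[0,1/2]$. Then*
$$\sup_t\big|\mathbb P(D_n\le t)-\mathbb P(Q_n(Y_1)+Q_n(Y_2)\le t)\big|\to0.$$

For example, $F(t)=\exp(-\sqrt{\log(1/t)})$ gives $D_n/Q_n(0)\xrightarrow{\,w\,}e^{2Y_1}+e^{2Y_2}$.

**Theorem 2.4 (Very weak disorder).** *Suppose that $\theta(t)$ is non-increasing near $0$ and that, as $t\downarrow0$,*
$$\frac{\theta(t)}{\log\log(1/F(t))}\to\infty,\qquad \theta(t)=O\big(\log(1/F(t))\big).$$
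*Let $\rho_n(t)=\sum_{k\ge1}n^{k-1}F^{*k}(t)$. Then $\rho_n(D_n)-\log(n^2/2)\xrightarrow{\,w\,}\Lambda$.*

**Remark.** Theorem 2.4 applies to lognormal weights and to $E^s$ for all $s<0$. It does not settle the whole case $\theta=\infty$. In particular, we leave open the weights for which $\theta(t)$ diverges no faster than $\log\log(1/F(t))$.

### 2.1. Basic notation

Constants $c,C>0$ do not depend on $n$ and may change from line to line. We write $\tilde O(x)$ for $O(x(\log n)^C)$, and $x\asymp y$ when $cy\le x\le Cy$. An event holds *whp* if its probability tends to $1$. It holds *with overwhelming probability* (wop) if its probability is $1-O(n^{-A})$ for every $A$. The variables $E,E_{ij}$ are independent standard exponentials, and $G_j$ is an independent gamma variable of shape $j$.

## 3. Background and related results

### 3.1. Exponential weights

Janson [11] proved that $nD_n/\log n\to3$ in probability when $F(t)\sim t$, and asked for the fluctuations. Bhamidi and van der Hofstad [6] found them for exponential weights. They showed that the diameter is attained between two vertices whose lightest edges are unusually heavy, and our proof follows this strategy. They also observed that their limit appears in the work of Riordan and Wormald [15] on barely supercritical random graphs. For exponential weights, the joint law of the distances between a fixed number of vertices appears in [1, 6].

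### 3.2. Other weights on the complete graph

The distance between two fixed vertices was analyzed for weights $E^s$ in [5] when $s>0$, and in [7] when $s<0$. The branching process that we use, and the equation for its Laplace transform, appear in [5]. That paper also proposes the program of identifying the universality classes of edge weights. Exponents depending on $n$ are studied in [10], and Dey and Kim [9] extend the two-vertex limit to inhomogeneous models.

Walley and Tan [16] gave asymptotic estimates for distances and the diameter in the directed model, when $F$ has a Taylor expansion at $0$. We know of no earlier limit law for $D_n$ with $\theta\neq1$.

### 3.3. Random graphs

First-order asymptotics for the weighted diameter of sparse random graphs are proved in [2, 13]. Ma and Maillard [12] apply the Stein–Chen method to the paths joining two neighborhoods, conditionally on those neighborhoods. We use this idea in Section 4.3. Theorem 2.4 is a weighted analogue of Bollobás's Poisson law for distant pairs of vertices [8].

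## 4. Proofs

### 4.1. Proof idea

In suitable units, the distance between $i$ and $j$ is close to a constant plus $X_i+X_j+\log E_{ij}$. Here $X_i$ measures how slowly the neighborhood of $i$ starts to grow. We prove this simultaneously for polynomially many vertices, with polynomially small error.

This precision lets us compare the few vertices that have no light edge with new vertices attached to the graph. The diameter is thereby reduced to a maximum built from independent variables. In that maximum, $\kappa_n$ measures the fluctuations of $\log E_{ij}$ relative to the spacing of the largest $X_i$.

Besides Harris's inequality, we use the following theorem [3, Theorem 2].

**Poisson approximation.** *Suppose that each indicator $I_v$ in a finite family is independent of the collection of those outside a neighborhood $N_v\ni v$. Then the family is within total variation distance $O(b_1+b_2)$ of independent Poisson variables with the same means, where*
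$$b_1=\sum_v\sum_{w\in N_v}\mathbb EI_v\,\mathbb EI_w,\qquad b_2=\sum_v\sum_{w\in N_v\setminus\{v\}}\mathbb E[I_vI_w].$$

**Organization of the proof.** Sections 4.2–4.5 reduce the diameter to a maximization problem, which Section 4.6 solves. Sections 4.7 and 4.8 prove Theorem 2.1 and Corollary 2.2. Up to that point we assume $\theta(t)\to\theta\in(0,\infty)$. Sections 4.9 and 4.10 prove Theorems 2.3 and 2.4.

### 4.2. Rescaling and the branching process

Paths with two edges show that
$$\mathbb P(D_n>t)\le n^2\big(1-F(t/2)^2\big)^{n-2}.\tag{4.1}$$
So $\mathbb P(D_n>t_0)$ is exponentially small. If $\mathbb E[\omega^\varepsilon]<\infty$, then so is $\mathbb E[D_n^p;D_n>t_0]$ for every $p$. We may therefore change $F$ on $(t_0,\infty)$. Put $H=-\log(1-F)$, $\alpha=\theta/2$ and $\beta=2\theta$. After decreasing $t_0$ and making such a change, $\alpha\le tH'(t)/H(t)\le\beta$ for all $t>0$.

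Define $\lambda$ by $n\int e^{-\lambda t}dH(t)=1$, and call $\lambda\omega_e$ the *length* of $e$. Let $d$ be the resulting metric and $\bar D=\lambda D_n$ its diameter. Put $\mu(t)=nH(t/\lambda)$ and $g=\mu'$, both zero for $t\le0$. An edge is longer than $t$ with probability $e^{-\mu(t)/n}$, and
$$\int e^{-t}g(t)\,dt=1,\qquad \alpha\le\frac{tg(t)}{\mu(t)}\le\beta.\tag{4.2}$$
It follows that $r^\alpha\le\mu(rt)/\mu(t)\le r^\beta$ for $r\ge1$, that $\mu(1)\asymp1$, and that $g\ge c$ on $[1,2]$. Also $n^c\le\lambda\le n^C$, so
$$tg(t)/\mu(t)\to\theta\quad\text{uniformly for }t=\tilde O(1).\tag{4.3}$$

Let $\hat\mu(z)=\int e^{-zt}g(t)\,dt$ and $m=-\hat\mu'(1)$. Then $m\asymp1$ and $\hat\mu(2)\le1-c$. Before and after the change of $F$, we have $n\mathbb E[e^{-z\lambda\omega}]=\hat\mu(z)+O(1/n)$ near $z=1$. Hence $\lambda_n=\lambda(1+O(1/n))$.

Define $b$ by $\mu(b)=\log n$. Then $b=\lambda_nu_n+\tilde O(1/n)$. By (4.3),
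$$b=(\log n)^{1/\theta+o(1)},\qquad \kappa_n\sim g(b)=(\log n)^{1-1/\theta+o(1)}.$$

Fix $L=(\log n)^{C_0}$ with $C_0$ large. Then wop
$$\bar D\le L,\text{ and every path of length at most }L\text{ has at most }L^2\text{ edges.}\tag{4.4}$$
For the first claim, keep the edges shorter than $\mu^{-1}(\log^3n)$. The probability that some set of $j\le n/2$ vertices has fewer than $j/2$ outside neighbors is at most $\sum_{j\ge1}n^{2j}e^{-j\log^3n/4}$. So wop this graph has graph diameter $O(\log n)$. For the second claim, the expected number of $j$-edge paths of length at most $L$ is at most $ne^{2L}\hat\mu(2)^j$.

Now consider the branching process in which each individual has children at the ages given by a Poisson process of intensity $g$. Let $\sigma_x$ be the birth time of $x$. The sum of $e^{-\sigma_x}$ over generation $k$ is a martingale $W^{(k)}$. Its limit satisfies
$$W=\sum_ie^{-t_i}W_i,\tag{4.5}$$
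where the $t_i$ are the birth times of the root's children and the $W_i$ are independent copies of $W$. Put
$$X=-\log W,\qquad Z=X+\log E,\qquad \phi(z)=-\log\mathbb P(Z>z)=-\log\mathbb E\exp(-e^zW).$$
Viewing $\mu$ as a measure, let $V(t)=\sum_{j\ge0}\mu^{*j}([0,t])$. All these objects depend on $n$.

**Lemma 4.1 (Uniform branching estimates).**

*(a) $\mathbb EW=1$, each moment of $W$ is $O(1)$, and the $j$th cumulant of $W$ is $\hat\mu(j)\mathbb EW^j$.*

*(b) $\phi(z)=\mathbb E\mu(z-Z)$ and $\mathbb P(X>x)\le e^{1-\phi(x)}$. For $x\ge0$, both $\mathbb P(|X|>x)$ and $\mathbb P(|Z|>x)$ are at most $Ce^{-x^c}$.*

*(c) There is $\eta\in(0,1/2)$ such that $V(t)=e^t/m+O(e^{(1-\eta)t})$ for all real $t$.*

*(d) Uniformly for $z\asymp b$, and for each fixed $j\ge1$,*
$$\mathbb Eg(z-X-\log G_j)\sim g(z),\qquad \phi'(z)\sim g(z),\qquad \phi(z)=\mu(z)-(\mathbb EZ+o(1))g(z).$$

*Proof.* (a) By Campbell's formula, the $j$th cumulant of $W^{(k+1)}$ is $\hat\mu(j)\mathbb E(W^{(k)})^j$. The $j$th moment is the $j$th cumulant plus a polynomial in lower cumulants. Since $\hat\mu(j)\le1-c$ for $j\ge2$, induction on $j$ bounds each moment uniformly in $k$ and $n$.

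(b) The Laplace functional of (4.5) gives
$$\phi(z)=\int\mathbb P(Z\le z-t)g(t)\,dt=\mathbb E\mu(z-Z).$$
By (a), $\mathbb P(W\ge1/2)\ge c$, so $\phi(z)\ge c\mu(z-1)$. Moreover, $\mathbb P(Z>x)\ge\mathbb P(X>x)\mathbb P(E\ge1)$. This bounds the upper tails. The lower tails are at most $e^{-x}$ because $\mathbb EW=1$.

(c) Since $g\ge c$ on $[1,2]$, we have $\operatorname{Re}(1-\hat\mu(1+iy))\ge c\min(1,y^2)$. The first two derivatives of $\hat\mu$ are bounded on $\operatorname{Re}z\ge1/2$, and $1-\hat\mu(z)=m(z-1)+O(|z-1|^2)$. Hence, for some $\eta$,
$$|1-\hat\mu(z)|\ge c\min(1,|z-1|)\quad\text{when }|\operatorname{Re}z-1|\le\eta.$$
The functions $e^{-(1\pm\eta)t}g(t)$ are bounded in $L^p$ for some $p\in(1,2]$. By the Hausdorff–Young and Hölder inequalities, $\hat\mu(z)/z$ is bounded in $L^1$ on the lines $\operatorname{Re}z=1\pm\eta$. For $t>0$, Laplace inversion gives
$$V(t)-1=\frac1{2\pi i}\int_{\operatorname{Re}z=1+\eta}\frac{e^{zt}\hat\mu(z)}{z(1-\hat\mu(z))}\,dz.$$
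Move the contour to $\operatorname{Re}z=1-\eta$. The only residue is $e^t/m$, which proves the claim. For $t\le0$ it is trivial.

(d) By (b), $U=X+\log G_j$ has a density bounded by $Ce^{-|u|^c}$. By (4.3), $g(z-u)\sim g(z)$ uniformly for $|u|\le\sqrt z$. The contribution of $|U|>\sqrt z$ to $\mathbb Eg(z-U)$, and to $\mathbb E[\mu(z-U)-\mu(z)]$, decays faster than any power of $z$. Since $g(z)\ge c/z$, it can be ignored. Finally, $\phi'(z)=\mathbb Eg(z-Z)$, and $Z$ is the case $j=1$. ∎

### 4.3. Joint distances between polynomially many vertices

**Proposition 4.2 (Joint distances).** *There is $\gamma>0$ with the following property. For $k\le n^\gamma$, the graph can be coupled with independent copies $X_i$ of $X$ and independent $E_{ij}$ so that, with probability $1-O(n^{-\gamma})$,*
$$\big|d(i,j)-\log(mn)-X_i-X_j-\log E_{ij}\big|\le n^{-\gamma}\quad\text{for all }i<j\le k.$$

*Proof.* Let $K=\lceil n^{1/10}\rceil$. We take $\gamma$ small in terms of $\eta$.

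*Step 1: neighborhoods.* For $i=1,\dots,k$ in turn, grow the shortest-path tree $B_i$ from $i$ until it has $K$ vertices, avoiding the other sources and the earlier trees. Let $\tau_i$ be its radius, and let $\sigma_x$ be the time at which $x\in B_i$ is reached.

At time $t$, the vertex $x$ attaches a new vertex at rate $(n'/n)g(t-\sigma_x)$, where $n'\ge n-kK$ vertices are available. We can therefore generate the trees by thinning $k$ independent branching processes, with limits $W_i=e^{-X_i}$. The probability that any birth is rejected is at most $(kK)^2/n$. Following the first two children of each individual for $\lceil\log_2K\rceil$ generations shows that wop each process reaches size $K$ by time $L/4$. We assume from now on that nothing is rejected and that all $\tau_i\le L/4$.

Condition on this exploration, and let the branching processes continue independently of the remaining edges. Put $B=\bigcup B_i$ and $\mathcal O=[n]\setminus B$. The non-tree edges are independent, and each is conditioned only to exceed a known threshold. The threshold is $\tau_i-\sigma_x$ for an edge from $x\in B_i$ to $\mathcal O$, and $0$ inside $\mathcal O$. Call the length minus the threshold the *excess*. Except with probability $\tilde O((kK)^2/n)$, all non-tree edges inside $B$ are longer than $L$.

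For $t>0$, put $\zeta_i(t)=\sum_{x\in B_i}g(\tau_i-\sigma_x+t)$, and let $A_i=\int_0^\infty e^{-t}\zeta_i(t)\,dt$. Both $A_i/K$ and $K/A_i$ are $\tilde O(1)$. Conditionally, $e^{\tau_i}W_i$ is a Poisson sum with mean $A_i$ and variance $O(A_i)$. By Chebyshev's inequality, except with probability $\tilde O(kK^{-1/2})$,
$$X_i=\tau_i-\log A_i+O(K^{-1/4})\quad\text{for all }i.\tag{4.6}$$

*Step 2: counting bridges.* An $(i,j)$-*bridge* is a path from $B_i$ to $B_j$, $i\neq j$, whose interior is nonempty and lies in $\mathcal O$. Let $\ell(\pi)$ be the total excess of a bridge $\pi$. Choose $T=\log(n/K^2)+O(\log\log n)$ so that $A_iA_je^T/(mn)\ge2\log^2n$ for all $i,j$.

The bound $\mu^{*r}([0,T])\le e^{2T}\hat\mu(2)^r$ shows that wop no bridge with more than $\log^2n$ edges has $\ell(\pi)\le T$. We discard these bridges. For $t\le T$, let $\Phi_{ij}(t)$ be the expected number of remaining $(i,j)$-bridges with $\ell(\pi)\le t$. Summing over the interior vertices and using Lemma 4.1(c), we get
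$$\begin{aligned}\Phi_{ij}(t)&=\frac{1+\tilde O(kK/n)}n\iint V(t-u-v)\zeta_i(u)\zeta_j(v)\,du\,dv+O(1/n)\\&=\frac{A_iA_je^t}{mn}+\tilde O\big(kK/n+e^{-\eta T}\big).\end{aligned}\tag{4.7}$$

*Step 3: overlapping bridges.* Give each edge the mass $\mathbb E[e^{-\text{excess}}]$. This is at most $1/n$ inside $\mathcal O$, and is $\tilde O(1/n)$ between $B$ and $\mathcal O$. The mass of a set of edges is the product of their masses. The bridges have total mass $\tilde O((kK)^2/n)$.

Fix a bridge $\pi$, and let $\pi'\ne\pi$ be a bridge sharing an edge with it. Cut $\pi'$ at the vertices of $\pi$. Then $\pi'\setminus\pi$ consists of $r\ge1$ segments, each with interior in $\mathcal O$, one end on $\pi$, and the other end on $\pi$ or in $B$. All possible segments have total mass $\tilde O(kK/n)$. The ordered list of oriented segments determines $\pi'$ up to a bounded number of choices. Summing over $r$, the sets $\pi'\setminus\pi$ have total mass $\tilde O(kK/n)$.

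Both $\mathbb P(\ell(\pi)\le T,\ell(\pi')\le T)$ and $\mathbb P(\ell(\pi)\le T)\mathbb P(\ell(\pi')\le T)$ are at most
$$\mathbb P(\ell(\pi)\le T)\,\mathbb P(\ell(\pi'\setminus\pi)\le T)\le e^{2T}\operatorname{mass}(\pi)\operatorname{mass}(\pi'\setminus\pi).$$
The sum over such pairs is $\tilde O(e^{2T}(kK)^3/n^2)=\tilde O(k^3/K)$. Also $\sum_\pi\mathbb P(\ell(\pi)\le T)^2=\tilde O(k^2/n)$.

Partition $[0,T]$ into intervals of length at most $1/n$. Apply the Poisson approximation to the indicators that $\ell(\pi)$ lies in a given interval, two indicators being neighbors when their bridges share an edge. The error is $\tilde O(k^3/K)$.

Let $\ell_{ij}$ be the least excess of an $(i,j)$-bridge. We obtain variables $E_{ij}$, independent of the branching processes, such that outside the error event $\ell_{ij}$ is within $1/n$ of $\Phi_{ij}^{-1}(E_{ij})$ whenever $E_{ij}\le\Phi_{ij}(T)$. With probability $1-O(n^{-\gamma})$, all $E_{ij}$ lie in $[n^{-3\gamma},\log^2n]$. For small $\gamma$, (4.7) then gives
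$$\ell_{ij}=\log\frac{mnE_{ij}}{A_iA_j}+O(n^{-2\gamma}),\qquad 0.7\log n\le\ell_{ij}\le\log n.\tag{4.8}$$

*Step 4: geodesics.* We have $d(i,j)\le\tau_i+\tau_j+\ell_{ij}<L$, so the geodesic uses no non-tree edge inside $B$. Once it leaves $B_i$, its length exceeds $\tau_i$, so it never returns to $B_i$. It therefore starts with a tree path and a bridge, and by symmetry it ends with a bridge and a tree path.

If these two bridges were different, its length would be at least $\tau_i+\tau_j+1.4\log n$, which is too large. So $d(i,j)=\tau_i+\tau_j+\ell_{ij}$, and (4.6) and (4.8) finish the proof. ∎

### 4.4. Distances from vertices with a light edge

Put $t_*=\log n+\log\log n$.

**Lemma 4.3 (A bound for all pairs).** *There is $J=o(\log n)$ with the following property. Let $R_v$ be the $J$th smallest length of an edge at $v$. With probability $1-O(n^{-c})$, we have $d(u,v)\le R_u+R_v+t_*$ for all $u,v$.*

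*Proof.* Call a pair *bad* if its distance exceeds $t_*$. Let
$$p=\mathbb P(\log m+X_1+X_2+\log E>\log\log n),$$
which tends to $0$. By Proposition 4.2 with $k=4$, and since $\log E$ has a bounded density, the proportion of bad pairs has mean $p+O(n^{-\gamma})$ and variance $O(n^{-\gamma})$. So it is at most $p+1/\log n$ with probability $1-O(n^{-c})$.

The size of a ball of radius $t_*/2$ is dominated by the branching population at that time. This population is at most $\tilde O(\sqrt n)$ times the conditional mean of $W$, so its third moment is $\tilde O(n^{3/2})$. With probability $1-\tilde O(n^{-1/5})$, all these balls have at most $n^{9/10}$ vertices.

A path of length at most $t_*$ through $u$ has an endpoint in the ball around $u$. Hence, on the two events above, every graph $\mathcal K_n-\{u,v\}$ has a proportion of bad pairs, for its own metric, of at most $\varepsilon_n=p+2/\log n$.

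Take $J=\lceil3\log n/\log(1/(2\varepsilon_n))\rceil$. Fix $u,v$, and condition on a graph $\mathcal K_n-\{u,v\}$ with this property. The $J$ nearest neighbors of $u$ and of $v$ in it form independent uniform lists $(x_l)$ and $(y_l)$. All pairs $(x_l,y_l)$ are bad with probability at most $(2\varepsilon_n)^J\le n^{-3}$. If one of them is not bad, then either the path through that pair or the edge $uv$ gives the claimed bound. Take a union bound over $u,v$. ∎

For $\delta\in(0,1)$, define $h$ by $\mu(h)=(1-\delta)\log n$. Call a vertex *slow* if all its edges are longer than $h$, and let $\mathcal S$ be the set of slow vertices.

**Corollary 4.4 (Vertices that are not slow).** *Given $\delta$, let $\varepsilon>0$ be small enough. With probability $1-O(n^{-c})$, we have $\bar D\le t_*+(2+2\varepsilon)b$, and $d(u,v)\le t_*+(2-2\varepsilon)b$ for all $u\notin\mathcal S$ and all $v$.*

*Proof.* Since $J=o(\log n)$, a binomial estimate gives $\mathbb P(R_v>t)\le e^{-\mu(t)+o(\log n)}$ for $t\le2b$. This remains true if one edge at $v$ is ignored. So all $R_v\le(1+\varepsilon)b$ with probability $1-O(n^{-c})$.

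Let $t=(1-3\varepsilon)b$. The expected number of edges $uw$ of length at most $h$, with $R_u>t$ and $R_w>t-h$, is at most
$$n\exp\big(-\mu(t)-\mu(t-h)+o(\log n)\big).\tag{4.9}$$
Here $\mu(t)\ge(1-3\varepsilon)^\beta\log n$. For small $\varepsilon$, we also have $\mu(t-h)\ge c_\delta\log n$, with $c_\delta>0$ independent of $\varepsilon$. So (4.9) is $O(n^{-c})$ for small $\varepsilon$. If there is no such edge and $u\notin\mathcal S$, apply Lemma 4.3 either to $u$ or to its nearest neighbor. ∎

### 4.5. Distances between slow vertices

For independent copies $X_i$ of $X$, put
$$M_N=\max_{i<j\le N}(X_i+X_j+\log E_{ij}).$$

**Proposition 4.5 (Reduction to independent variables).**
$$\sup_t\big|\mathbb P(\bar D-\log(mn)\le t)-\mathbb P(M_n\le t)\big|=O(n^{-c}).$$

*Proof.* We first note that a maximum of at most $n^2$ independent variables $x_e+\log E_e$, with the $x_e$ fixed, has density $O(\log n)$. Indeed, its density at $t$ is
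$$\sum_ee^{t-x_e}\,\mathbb P(\text{only the variable }e\text{ exceeds }t).$$
The terms with $e^{t-x_e}\le3\log n$ sum to at most $3\log n$, and the others sum to $o(1)$. So polynomially small shifts change the distribution functions below by polynomially small amounts.

Fix $\delta\le\min(\gamma/8,1/100)$ so small that $h\ge3b/4$. Call a branching process *slow* if its root has no child before time $h$. This has probability $n^{\delta-1}$. Let $X^*$ be $X$ conditioned on this event, and define $M_k^*$ like $M_k$, using copies of $X^*$.

*Step 1: new vertices.* Add $2\lceil2n^\delta\rceil$ new vertices. Join each to all of $[n]$ by independent edges, with lengths $l_{ux}$ conditioned to exceed $h$. For new vertices $u,v$, put
$$d^*(u,v)=\min_{x,y\in[n]}\big(l_{ux}+d(x,y)+l_{vy}\big).$$
The edges at $u$ shorter than $L$ can be generated by a Poisson process of intensity $g$ on $(h,L]$, with independent uniform endpoints. There are $\tilde O(n^\delta)$ endpoints in total wop, and they are distinct except with probability $\tilde O(n^{2\delta-1})$.

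Apply Proposition 4.2 to these endpoints. Let $W'_u=\sum_xe^{-l_{ux}-X_x}$, summed over the endpoints belonging to $u$. A minimum of independent exponentials is exponential, so
$$\min_{x,y}e^{l_{ux}+X_x+X_y+l_{vy}}E_{xy}=\frac{E_{uv}}{W'_uW'_v},$$
where the $E_{uv}$ are standard exponentials, independent of each other and of the $W'_u$.

By (4.5), adding an independent Poisson sum over $(L,\infty)$ turns $W'_u$ into a copy of $e^{-X^*}$. Wop the added sum is at most $e^{-L/2}$, while $W'_u\ge e^{-L/4}$. The distances just found are then less than $L$, so longer edges play no role. Thus, with probability $1-O(n^{-\gamma})$, all new $u\ne v$ satisfy
$$d^*(u,v)=\log(mn)+X_u^*+X_v^*+\log E_{uv}+O(n^{-\gamma}),\tag{4.10}$$
with independent variables on the right.

*Step 2: a random number of new vertices.* Let $D_k^*$ be the maximum of $d^*-\log(mn)$ over pairs among the first $k$ new vertices. For $2\le k\le2n^\delta$, apply (4.10) to two disjoint groups of $k$ new vertices. Given the lengths in $\mathcal K_n$, the two groups are independent and identically distributed. Therefore
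$$\mathbb E\Big[\big(\mathbb P(D_k^*\le t\mid\mathcal K_n)-\mathbb P(M_k^*\le t)\big)^2\Big]=\tilde O(n^{-\gamma}).$$

The number $|\mathcal S|$ counts the isolated vertices of an Erdős–Rényi graph. By the standard Stein–Chen bound for this count ([4]; see also [6]), it is within total variation distance $\tilde O(n^{2\delta-1})$ of $N'\sim\operatorname{Bin}(n,n^{\delta-1})$. Take $N'$ independent of the $M_k^*$. Summing the $L^1$ errors over $k$ gives
$$\mathbb P(D^*_{|\mathcal S|}\le t)=\mathbb P(M^*_{N'}\le t)+O(n^{-c}).\tag{4.11}$$

*Step 3: exchanging new and slow vertices.* Call a path *admissible* if its interior is nonempty and lies in $[n]\setminus\mathcal S$. Given $\mathcal S$ and the edges inside $[n]\setminus\mathcal S$, the edges meeting $\mathcal S$ are independent and conditioned only to exceed $h$. So the admissible distances between slow vertices have the same joint law as those between the first $|\mathcal S|$ new vertices. We now remove the restriction to admissible paths on both sides.

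Let $\pi(x,y)$ be the geodesic between two fixed vertices, and let $w$ be another vertex. Given the edges not at $w$, the event $w\in\pi(x,y)$ is decreasing in the lengths at $w$, while $w\in\mathcal S$ is increasing. Harris's inequality and (4.4) give
$$\mathbb P(\pi(x,y)\text{ meets }\mathcal S)\le Cn^{\delta-1}\,\mathbb E|\pi(x,y)|=\tilde O(n^{\delta-1}).$$
Take a union bound over the pairs of endpoints in Step 1. With probability $1-O(n^{-c})$, the admissible distances between new vertices then equal $d^*$.

Since $\mathbb P(d(x,y)\le t)\le V(t)/n$, all these distances are at least $2h+0.9\log n$ with probability $1-O(n^{-c})$. The same is therefore true between slow vertices. Except with probability $\tilde O(n^{2\delta-1})$, no edge inside $\mathcal S$ is shorter than $L$. A geodesic between slow vertices that visits a third slow vertex would then have length at least $3b+1.8\log n$, contradicting Corollary 4.4. So these geodesics are admissible, and (4.11) holds with $\max_{u,v\in\mathcal S}d(u,v)-\log(mn)$ in place of $D^*_{|\mathcal S|}$.

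*Step 4: the other vertices.* The maximum in $M_n$, restricted to slow indices, has the law of $M^*_{N'}$. By Lemma 4.1, $\mathbb P(X>x)\le e^{-\mu(x)+o(\log n)}$ for $x\asymp b$. By (4.5) and Mecke's formula,
$$\mathbb P(X>t,\text{ not slow})\le\mu(h)\,\mathbb P(X>t-h)\,\mathbb P(X>t).$$
As in (4.9), with probability $1-O(n^{-c})$, all $X_i\le(1+\varepsilon)b$, and $X_i\le(1-3\varepsilon)b$ whenever $i$ is not slow. Wop all $E_{ij}\le\log^2n$. So pairs with an index that is not slow contribute at most $(2-2\varepsilon+o(1))b$.

On the other hand, if the root has no child before time $(1-\varepsilon/3)b$, then the conditional mean of $W$ is $\tilde O(e^{-(1-\varepsilon/3)b})$. Hence $\mathbb P(X>(1-\varepsilon/2)b)\ge n^{c-1}$. Wop there are polynomially many such indices, and some pair of them has $E_{ij}\ge1$. So $M_n>(2-\varepsilon)b$ wop.

Thus, with probability $1-O(n^{-c})$, the maximum $M_n$ exceeds $(2-\varepsilon)b$ and is attained at slow indices. By Step 3, $\max_{u,v\in\mathcal S}d(u,v)>\log(mn)+(2-\varepsilon)b$ with probability $1-O(n^{-c})$. By Corollary 4.4, this maximum is then $\bar D$. ∎

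### 4.6. The maximization problem

For use in Section 4.7, we allow any $N=N(n)\in[\sqrt n,n^2]$. Define $z_N$ by $\phi(z_N)=\log N$, and put $a=g(z_N)$. By Lemma 4.1(d),
$$z_N\asymp b,\qquad a\asymp\kappa_n,\qquad az_N\sim\theta\log N,\qquad z_n=b+\mathbb EZ+o(1).\tag{4.12}$$

**Proposition 4.6 (Limits of the maximum).**

*(a) If $a\to\kappa<\infty$, then $a(M_N-2z_N)\xrightarrow{\,w\,}\Xi_\kappa-2\log\Gamma(1+\kappa)$.*

*(b) If $a\to\infty$, then $a(M_N-t_N)\xrightarrow{\,w\,}\Lambda$ for some $t_N=2z_N+1-\log a+o(1)$.*

*Proof of (a).* Fix $y$, and put $z=z_N+y/a$. By Lemma 4.1(d), for every $u>0$,
$$N\,\mathbb E\exp(-ue^zW)=Ne^{-\phi(z+\log u)}\to e^{-y}u^{-\kappa}.$$
The continuity theorem for Laplace transforms of measures gives $N\mathbb P(e^zW\le1)\to e^{-y}/\Gamma(1+\kappa)$. When $\kappa=0$, the limit measure is an atom at zero. So the points $y_i=a(X_i-z_N)$ converge, on every half-line $(-B,\infty)$, to the points $Y_i-\log\Gamma(1+\kappa)$.

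For $y\ge0$, we have $N\mathbb P(y_1>-y)\le Ce^{Cy}$. This follows from Lemma 4.1(b) and (d) when $y\le az_N/2$, and from $N\le e^{Cy}$ otherwise.

Fix $x$ and a positive integer $A$. For a large integer $B$, the expected number of pairs with $y_i\le A$, $y_j\le-B$ and $y_i+y_j+a\log E_{ij}>x$ is at most
$$C\sum_{l\ge-A}\ \sum_{l'\ge B}e^{C(|l|+l')}\exp\big(-e^{(x+l+l')/(\kappa+1)}\big).$$
This tends to $0$ as $B\to\infty$. The same bound holds for the limiting process, which also shows that $\Xi_\kappa$ is finite. The maximum over pairs of points above $-B$ converges, since $-\log E_{ij}$ is Gumbel. Let $B\to\infty$, and then $A\to\infty$.

*Proof of (b).* To ensure a continuous density, replace each $W_i$ by $W_i+e^{-4z_N}G_2^{(i)}$, with independent copies of $G_2$. This can only decrease $X_i$. Since whp all $X_i\le2z_N$, it changes $M_N$ by at most $e^{-z_N}=o(1/a)$ whp. Let $q$ be the density of the modified $X_i$. We keep $\phi$ unchanged.

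*Step 1: a local limit theorem.* Let $z\in[z_N/3,3z_N]$. Tilt the law of $S=e^z(W+e^{-4z_N}G_2)$ by $e^{-S}$. The normalizing constant is $(1+o(1))e^{-\phi(z)}$, and the two summands remain independent.

By (4.5), the tilted $e^zW$ is a Poisson sum whose jumps have intensity
$$e^{-s}\,\mathbb Eg(z-X-\log s)\,\frac{ds}s.$$
Its mean is $\phi'(z)$, and its $j$th cumulant is $\Gamma(j)\mathbb Eg(z-X-\log G_j)\sim\Gamma(j)g(z)$. Since $g(z)\asymp a\to\infty$, it satisfies a central limit theorem.

On $[e^{-z},1]$, the jump intensity is at least $ca\,ds/s$. So the characteristic function is bounded by $(1+\xi^2)^{-ca}$ for $|\xi|\le e^z$, and by $e^{-caz}$ for $|\xi|>e^z$. The second summand tends to zero, and its characteristic function has $L^1$ norm $O(e^{4z_N})$. Fourier inversion now shows that the tilted density of $S$ is $(1+o(1))(2\pi g(z))^{-1/2}$ at points $\phi'(z)+O(1)$.

Put $x(z)=z-\log\phi'(z)$. Undoing the tilt, we get, uniformly in $z$ and for bounded $y$,
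$$q\big(x(z)+y/g(z)\big)\sim\sqrt{g(z)/2\pi}\;e^{\phi'(z)-\phi(z)-y}.\tag{4.13}$$
The values $x(z)$ cover $[z_N/2,2z_N]$. Taking $z=z_N+1\pm\varepsilon$ in (4.13) shows that there is $x_*=z_N+1-\log a+o(1)$ with $Nq(x_*)=a$.

The points $y_i=a(X_i-x_*)$ have intensity $\nu(y)=Nq(x_*+y/a)/a$. By (4.13),
$$\nu(0)=1,\qquad \nu(y+u)\sim e^{-u}\nu(y)\quad\text{for }y=O(a),\ u=O(1).\tag{4.14}$$
Iterating (4.13) across $[z_N/2,2z_N]$ also gives, for $y\ge0$,
$$\int_{-y}^\infty\nu\le Ce^{Cy},\qquad \int_y^\infty\nu\le Ce^{-cy}+o(1).\tag{4.15}$$
Outside that interval we use $N\mathbb P(X>2z_N)\to0$ and $\int\nu=N$.

*Step 2: the expected number of exceedances.* Put $P(u)=\exp(-ae^{-u/a})$. Call a pair *high* if
$$X_i+X_j+\log E_{ij}>2x_*+\log a-w/a.$$
Given the points, this has probability $P(y_i+y_j+w)$. The expected number of high pairs with $y_i,y_j\le A$ is therefore $(1-1/N)I_A(w)$, where
$$I_A(w)=\frac12\iint_{y,y'\le A}\nu(y)\nu(y')P(y+y'+w)\,dy\,dy'.$$

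Fix $A$, and let $w=O(a)$. By (4.15), the region $y+y'<-Ra$ contributes $o(1)$ when $R$ is a large constant. Elsewhere, write $u=y+y'+w$. By (4.14), the logarithm of the integrand is
$$w-a-a\big(e^{-u/a}-1+u/a\big)+o(a).$$
Hence $I_0((1-\varepsilon)a)\to0$ and $I_0((1+\varepsilon)a)\to\infty$. So there is $w_*\sim a$ with $I_0(w_*)=1$.

The same expression shows that, for $w=w_*+O(1)$, all but $o(1)$ of $I_A(w)$ comes from a strip $|u|\le\varepsilon_Na$ with $\varepsilon_N\to0$. In this strip, $(\log P)'=1+o(1)$. By (4.14), a bounded shift of $y$ or $y'$ multiplies the integrand by $1+o(1)$, while replacing $w$ by $w-x$ multiplies it by $(1+o(1))e^{-x}$. Shifting both variables by $A$, we conclude that
$$I_A(w_*-x)\to e^{-x}\quad\text{for all fixed }A\text{ and }x.\tag{4.16}$$

*Step 3: the Poisson limit.* Take $w=w_*-x$, and put $r(y)=\int_{-\infty}^0\nu(y')P(y+y'+w)\,dy'$. This function is increasing, so by (4.16),
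$$r(0)\int_0^1\nu\le2\big(I_1(w)-I_0(w)\big)\to0.$$
Hence $r(0)\to0$. Apply the Poisson approximation to the high pairs with $y_i,y_j\le0$, two pairs being neighbors when they share an index. Then $b_1=O(1/N)$ and
$$b_2\le\int_{-\infty}^0\nu r^2\le2I_0(w)r(0)\to0.$$
So the number of these pairs converges to a Poisson variable with mean $e^{-x}$.

By (4.15), the probability that any other pair is high is at most $I_A(w)-I_0(w)+Ce^{-cA}+o(1)$ for every $A>0$. By (4.16), this probability tends to $0$. This proves (b) with $t_N=2x_*+\log a-w_*/a$. ∎

### 4.7. Convergence in distribution and of moments

*Proof of Theorem 2.1.* Combine Propositions 4.5 and 4.6 with $N=n$, for which $a\sim\kappa_n$. Since $\log m$ and $\mathbb EZ$ are bounded, (4.12) gives part (b), and also part (a) when $\kappa=0$.

If $0<\kappa<\infty$, then $\theta=1$, so $\mu(t)\to t$ by (4.2) and (4.3). Thus $m\to1$ and $\hat\mu(j)\to1/j$. The recursion in Lemma 4.1(a) then gives $\mathbb EW^j\to j!$. So $W\xrightarrow{\,w\,}E$, and Lemma 4.1(b) gives $\mathbb EZ\to0$. This completes part (a).

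We turn to the moments. Let $\mathsf m_N$ be the median of $M_N$. By Proposition 4.6, applied along subsequences, $\kappa_n(M_N-\mathsf m_N)$ is tight uniformly in $N\in[\sqrt n,n^2]$.

The pairs in $[2N]$ can be covered by ten sets of at most $N$ indices, and disjoint sets of indices are independent. So
$$\mathbb P(M_{2N}>t)\le10\,\mathbb P(M_N>t),\qquad \mathbb P(M_{rN}\le t)\le\mathbb P(M_N\le t)^r.$$
The first inequality and tightness give $\mathsf m_{2N}\le\mathsf m_N+C/\kappa_n$. For $r=2^j\le\sqrt n/2$, the second gives
$$\mathbb P(M_n>\mathsf m_{rn})\le1-2^{-1/r}\le2^{-j},\qquad \mathbb P(M_n\le\mathsf m_{\lfloor n/r\rfloor})\le2^{-r}.$$
Both of these medians are within $C(j+1)/\kappa_n$ of $\mathsf m_n$. By Proposition 4.5, the variable $U_n=\kappa_n(\bar D-\log(mn)-\mathsf m_n)$ therefore satisfies
$$\mathbb P(|U_n|>y)\le Ce^{-cy}+Cn^{-c}.$$

By (4.1) and (4.4), $|U_n|=\tilde O(1)$ outside an event that contributes $o(1)$ to every moment. So all moments of $U_n$ are bounded. The normalized diameter in the theorem equals $(1+o(1))U_n$ plus a deterministic shift, and this shift is bounded by tightness. Uniform integrability finishes the proof. ∎

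### 4.8. Powers of exponentials

*Proof of Corollary 2.2.* Here $\theta=m=1/s$, $\lambda=\lambda(s)n^s$ and $\mu(t)=t^\theta/\Gamma(1+\theta)$. In particular, $\phi$ does not depend on $n$. The limit laws follow from Theorem 2.1. Since $Y_1+Y_2$ has the law of $E-2\log G_2$, its variance is $1+4(\pi^2/6-1)$.

*The centering for $s<1$.* Put $\chi=(1-s)\kappa_n^2/\log n$. We claim that one may take
$$\lambda(s)c_n(s)=\log(n/s)+2z-\log\phi'(z),$$
where $z$ is the large solution of
$$2\phi(z)-\phi'(z)=\log\Big(n^2\sqrt{\frac{\kappa_n}{8\pi}}\int_{-1/2}^{1/2}e^{-\chi v^2}dv\Big).\tag{4.17}$$

The proof of Lemma 4.1(d) gives $\phi''(z)\sim g'(z)\sim\chi=o(a)$ for $z\sim b$. Define $\Psi$ by $\Psi(x(z))=\phi(z)-\phi'(z)$. Then $\Psi'(x(z))=\phi'(z)$ and $\Psi''\sim\chi$ in this range. By (4.13), $q\sim\sqrt{a/2\pi}\,e^{-\Psi}$ there.

Now define $z$ instead by $t_n=2z-\log\phi'(z)$, so that $x_*-x(z)\to1/2$. In $I_0(w_*)$, write the two values of $X$ as $x(z)+u/2\pm v$. The contributing region has $u=o(1)$ and $|v|\le1/2+o(1)$. Taylor's theorem gives
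$$1=I_0(w_*)\sim\frac{n^2a}{4\pi}\,e^{\phi'(z)-2\phi(z)}\iint e^{-(1+o(1))(au^2/2+\chi v^2)}\,du\,dv.$$
So (4.17) holds up to $o(1)$. Its left side has derivative asymptotic to $2a$, so the two definitions of $z$ differ by $o(1/a)$. This proves the claim.

*The rate for $s=1$.* Now $W$ is standard exponential. With $S_i=nW_i$,
$$M_n-2\log n=\max_{i<j}\log\big(E_{ij}/(S_iS_j)\big).$$
The variable $\Xi_1$ is the same maximum over a unit-rate Poisson process. The two point sets can be coupled to agree on $[0,n^{1/4}]$, except with probability $O(n^{-1/2})$.

In both systems, with probability $1-O(n^{-c})$, all points exceed $n^{-1/16}$, the maximum exceeds $-\frac1{16}\log n$, and every pair whose larger point is $S>n^{1/4}$ has $E_{ij}\le\sqrt S$. Such pairs cannot then attain the maximum, so the two maxima agree. Proposition 4.5 gives the stated rate. ∎

### 4.9. Strong disorder

*Proof of Theorem 2.3.* By (4.1), we may assume that $tH'(t)/H(t)\le1/s$ for all $t$, for some $s>2$. Put $G(x)=H^{-1}(x/n)$. Then $G(x)/x^s$ is non-decreasing, and we may write $\omega_e=G(\mathcal E_e)$, with $\mathcal E_e$ exponential of mean $n$. For every path $\pi$,
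$$\sum_{e\in\pi}G(\mathcal E_e)\le G\Big(\big(\textstyle\sum_{e\in\pi}\mathcal E_e^s\big)^{1/s}\Big).$$

For $v\ne1$, let $\xi_v$ be the least $\mathcal E_e$ at $v$. Let $\xi'_v\ge\xi_v$ be the least value of $(\sum_{e\in\pi}\mathcal E_e^s)^{1/s}$ over paths from $1$ to $v$. Arrange each family in decreasing order. The points $\xi_v-\log n$ converge to the Poisson process $(Y_i)$, as in [6].

A first-moment bound shows that whp no edge with $\mathcal E_e\le4\log n$ joins two vertices with $\xi_v\ge\frac34\log n$. So whp the edge between the top two vertices has weight at least $2G(\xi_{(1)})$. Therefore whp
$$G(\xi_{(1)})+G(\xi_{(2)})\le D_n\le G(\xi'_{(1)})+G(\xi'_{(2)}).\tag{4.18}$$

Now use the notation of Section 4.2 for the weights $E^s$, so that $\xi'_v=\mu(d(1,v))$. By Proposition 4.2 and Lemma 4.1(b), $\mathbb P(d(1,2)>2\log n)=o(\log^{-2}n)$. So whp the ball of radius $2\log n$ around $1$ has at least $n(1-\log^{-2}n)$ vertices.

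Let $\mu(t)=\log n+y$. If $d(1,v)>t$, then deleting $v$ does not change this ball, and all edges from $v$ to the ball are longer than $t-2\log n$. On the event that the ball is large, the expected number of such $v$ is thus at most
$$n\exp\big(-(1-\log^{-2}n)\,\mu(t-2\log n)\big).$$
This tends to $e^{-y}$, because $\mu(t-2\log n)=\mu(t)-O((\log n)^{2-s})$.

The number of $v$ with $\xi_v>\log n+y$ is no larger than the number with $\xi'_v>\log n+y$, and it converges to a Poisson variable of mean $e^{-y}$. So the two counts agree whp. Hence $\xi'_{(i)}-\xi_{(i)}\to0$ in probability for $i=1,2$.

Both bounds in (4.18) therefore have the form $Q_n(y_1)+Q_n(y_2)$ with $(y_1,y_2)\xrightarrow{\,w\,}(Y_1,Y_2)$. The function $Q_n$ is monotone, and a small translation changes the law of $(Y_1,Y_2)$ by little in total variation. This gives the claim uniformly in $t$. ∎

### 4.10. Very weak disorder

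We use Janson's inequality in the form proved by Riordan and Warnke [14]. For decreasing events $A_i$ in a product space, the probability that none occurs is at most $\exp(-\sum_i\mathbb P(A_i)+\Delta)$. Here $\Delta$ is the sum of $\mathbb P(A_i\cap A_j)$ over dependent pairs $i\ne j$.

*Proof of Theorem 2.4.* Write $\ell=\log n$, $\rho=\rho_n$, $\rho^{(k)}=n^{k-1}F^{*k}$ and $u=F^{-1}(1/n)$. Fix $x$, and choose $t$ with $\rho(t)=\log(n^2/2)+x$. Since $nF(t/2)^2\le\rho(t)$, we have $t\to0$. Call a quantity *negligible* if it is $O(\ell^{-A})$ for every $A$.

*Step 1: estimates on $\rho$.* The upper bound on $\theta(\cdot)$ gives $F(101u)\le n^{-c}$. The lower bound then shows that
$$F(y)/F(y+u/2)\text{ is negligible, uniformly for }0\le y\le100u.\tag{4.19}$$
In particular, $nF(u/2)$ is negligible, and $\Theta=\log(nF(eu))\to\infty$. Since $\log F$ is concave as a function of $\log t$,
$$\log(nF(y))\le\Theta\max(1,\log(y/u))\le\Theta\big(2+y/(10u)\big)\quad\text{for }y\le t.$$

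Let $j=\lfloor t/(eu)\rfloor$. From $\rho(t)\ge e^{j\Theta}/n$ we get $j\Theta\le(1+o(1))\ell$. Also $\Theta\le\ell$. Hence $\Theta t/u\le6\ell$ always, and $\Theta t/u\le3\ell$ if $t\ge100u$.

For $z>0$, Chernoff's bound reads
$$\rho^{(k)}(t)\le\frac{e^{zt}}n\Big(\int_0^\infty ze^{-zy}\,nF(y\wedge t)\,dy\Big)^k.$$
We distinguish three ranges of $k$.

- For $z=10\Theta/u$, the integral is at most $nF(u/2)+2e^{-zu/4}\le1/e$. So $\sum_{k>60\ell}\rho^{(k)}(t)=O(1/n)$.
- For $z=\Theta/(5u)$, the integral is at most $e^{3\Theta}$. So $\rho^{(k)}(t)\le n^{-0.3}$ for $1\le k\le t/(100u)$.
- For the remaining $k$, a $k$-edge path of weight at most $t$ has an edge of weight at most $100u$. Conditioning on the other edges and using (4.19) shows that $\rho^{(k)}(t-u/2)/\rho^{(k)}(t)$ is negligible.

Consequently $\rho(t-u/2)$ is negligible. Moreover $F(t)\le n^{-c}$, since either $t\le100u$ or the second case applies with $k=1$.

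*Step 2: distant pairs.* Fix $r$ distinct pairs of vertices. Call a path *short* if it joins one of these pairs and has weight at most $t$. We claim that
$$\mathbb P(\text{no path is short})=e^{-r\rho(t)+o(1)}.\tag{4.20}$$
Each path is short with probability at most $F(t)\le n^{-c}$, and these probabilities sum to at most $r\rho(t)$. Harris's inequality gives the lower bound.

For the upper bound, keep only paths with at most $60\ell$ edges and with no interior vertex in any of the $r$ pairs. The expected number of short ones is $r\rho(t)-o(1)$.

Fix such a path $\pi$, and let $\pi'\ne\pi$ share an edge with it. Then $\pi'\setminus\pi$ consists of $i\ge1$ segments, whose ends lie on $\pi$ or in the $r$ pairs. There are at most $(C\ell)^{3i}$ choices for their ends and their numbers of edges. If they have $k$ edges in total, they have $k-i$ interior vertices. Thus
$$\sum_{\pi'}\mathbb P(\pi'\setminus\pi\text{ has weight at most }y)\le\sum_{i\ge1}(C\ell)^{3i}n^{1-i}\rho(y)=O(\ell^3\rho(y)).$$

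If all edges of $\pi$ have weight above $u/2$, we apply this with $y=t-u/2$. Otherwise we apply it with $y=t$, and note that the expected number of short paths with an edge of weight at most $u/2$ is $O(\ell^2nF(u/2))$. Hence
$$\Delta=O\big(\ell^4\rho(t-u/2)+\ell^6\,nF(u/2)\big)\to0.$$
Janson's inequality now proves (4.20).

By (4.20), the $r$th factorial moment of the number of pairs with $C_{ij}>t$ is asymptotic to $\big(\binom n2e^{-\rho(t)}\big)^r$, which tends to $e^{-rx}$. This number therefore converges to a Poisson variable with mean $e^{-x}$. Since $\rho_n$ is strictly increasing,
$$\mathbb P\big(\rho_n(D_n)-\log(n^2/2)\le x\big)=\mathbb P(D_n\le t)\to e^{-e^{-x}}.$$
This completes the proof. ∎
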